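\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\U}{\mathcal U}

\begin{document}

\title{Spin Echoes Protected by Dilution: Height and Lifetime of the CPMG Tail in a Dipolar Solid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carr-Purcell-Meiboom-Gill (CPMG) echo trains in dilute solids such as Silicon have long tails. We prove that a tail exists in an arbitrarily large three-dimensional crystal, with all secular dipolar couplings retained. For almost every pulse spacing and almost every nonideal pulse, however close to ideal, it outlasts every power of $1/f$ as the spin concentration $f$ goes to zero, whereas $T_2\propto1/f$. The pulses need not be fast compared to the couplings. For a flip-angle error, we also obtain the exact tail height to first order in $f$.
\end{abstract}

\maketitle

Proposals for quantum computation with nuclear spins in semiconductors \cite{kane,ladd} call for long trains of pulses applied to many coupled spins. Dementyev, Li, MacLean and Barrett found that such trains behave strangely even in Silicon: $^{29}$Si CPMG echoes remain visible long after the Hahn echo has decayed \cite{dementyev}. This raises a basic question: does the dipolar Hamiltonian of a macroscopic crystal really produce such a tail, and if so, how long does it last?

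We show that it does in the dilute limit, and that {\em the tail outlives every power of the inverse concentration}. The concentration is the only small parameter, and close neighbors may interact arbitrarily strongly during one pulse period.

Earlier explanations agree that the pulses must be nonideal. Franzoni and Levstein traced the tail to stimulated echoes in the absence of spin diffusion \cite{franzoni}. Li {\em et al.} traced it to evolution during the pulses \cite{li}, and Ridge {\em et al.} \cite{ridge} to a form of pulsed spin locking \cite{ostroff,beatrez}. Hahn and Dobrovitski found tails in many dimensionalities \cite{hahn}. The many-spin calculations in these works use truncated average Hamiltonians or simulations of at most 24 spins, so they do not control long times in a large crystal. Prethermalization theorems do control long times \cite{kuwahara,abanin,else,machado}, but they require the summed coupling of each spin to be finite, and small compared to the drive. In Silicon that sum diverges, and a single close pair can acquire several radians between pulses. A bound for non-summable couplings is known in linear response, for independent random signs and fast driving \cite{ho}.

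Our model is that of Ref.~\cite{dementyev}, with the pulses included. Let $\Lambda$ be a finite part of a three-dimensional lattice whose sites are all equivalent, such as the diamond lattice. Each site holds a spin-$\frac12$ independently with probability $f$. In the rotating frame,
\begin{equation}
\begin{split}
\mathcal H(t)&=\sum_i\big(\Omega_iI_{z_i}+\omega_1(t)I_{y_i}\big)+\sum_{i<j}a_{ij}D_{ij},\\
D_{ij}&=I_{z_i}I_{z_j}+b\,(I_{x_i}I_{x_j}+I_{y_i}I_{y_j}),
\end{split}
\label{H}
\end{equation}
where $a_{ij}\propto(1-3\cos^2\vartheta_{ij})/r_{ij}^3$. The full secular coupling has $b=-\frac12$, and ``unlike spins'' have $b=0$. Our results cover both. One period $T=2\tau+t_p$ consists of a delay $\tau$, a pulse of flip angle $\varphi=\omega_1t_p$, and another delay $\tau$. The value $t_p=0$ denotes an instantaneous rotation by $\varphi$.

Write $U(t)$ for the propagator, $U=U(T)$, and $\U X=U^\dagger XU$. Let $\tr$ be the normalized trace and $\mathbb E$ the average over occupations, and define
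\begin{equation}
\langle X,Y\rangle=\frac{4}{f|\Lambda|}\,\mathbb E\,\tr\,X^\dagger Y,\qquad \|X\|^2=\langle X,X\rangle .
\end{equation}
The map $\U$ preserves this norm, and the total spin components $I_x,I_y,I_z$ have norm one. In the usual high-temperature approximation, the $k$th echo and its average over $w$ consecutive echoes are
\begin{equation}
S_k=\langle I_y,\U^kI_y\rangle,\qquad \bar S_{k,w}=\frac1w\sum_{l=k}^{k+w-1}S_l .
\end{equation}

For ideal pulses ($t_p=0$, $\varphi=\pi$) and $b=0$, an infinite crystal gives $S_k=\prod_{j\ne0}[1-f+f\cos(a_{0j}kT/2)]$. This decays in a time $T_2\propto1/f$ \cite{abragam,feldman}. For either $b$, we set $\kappa=(1-b)/4$ and define $T_2$ by the corresponding pair sum at large $t$,
\begin{equation}
f\sum_{j\neq0}[1-\cos(2\kappa a_{0j}t)]\simeq t/T_2 .
\label{T2}
\end{equation}

An isolated spin with shift $\Omega$ turns in each period by an angle $\theta$ about an axis $\hat n$. Multiplying the three rotations gives \cite{hurlimann}
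\begin{equation}
\begin{split}
\cos\tfrac\theta2&=\cos\beta\cos\Omega\tau-\sin\psi\sin\beta\sin\Omega\tau,\\
n_y\sin\tfrac\theta2&=\cos\psi\sin\beta,
\end{split}
\label{axis}
\end{equation}
with $2\beta=\sqrt{\varphi^2+\Omega^2t_p^2}$ and $\tan\psi=\Omega t_p/\varphi$. Put $Z=\hat n\cdot\vec I$, and let $\Delta=T\max_i|\Omega_i-\Omega|$ measure the local spread of shifts. We fix the crystal orientation and the dimensionless parameters $\varphi$, $\Omega T$ and $t_p/T$, which determine $\theta$ and $\hat n$.

{\bf Theorem 1.} {\em Let $m\ge2$, and suppose that $e^{ij\theta}\neq1$ for $j=1,\dots,m$. For every $T>0$ outside a countable set $\mathcal E_m$, there are $C,\delta>0$ such that
\begin{gather}
1-\langle Z,\U^kZ\rangle\le C\big(f+\Delta^2+k^2f^m\big),\label{main1}\\
|\bar S_{k,w}-n_y^2|\le C\Big(\sqrt f+\Delta+\frac1w+(k+w)f^{m/2}\Big)\label{main2}
\end{gather}
for all $\Lambda$, $f$, $k\ge0$ and $w\ge1$, and all shifts with $\Delta\le\delta$.}

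The case $m=2$ reaches times of order $T_2$, and $m=3$ already goes beyond them. If $\theta/\pi$ is irrational, every $m$ is allowed, and $\mathcal E=\bigcup_m\mathcal E_m$ is still countable. The tail then lasts for $f^{-p}$ pulses, for every $p$. At such times each spin has acquired a large dipolar phase with about $t/T_2\to\infty$ partners. When $\Omega=0$ we have $Z=\pm I_y$, so Eq.~(\ref{main1}) bounds each echo separately.

No miscalibration is needed. Take $\varphi=\pi$ exactly, $t_p>0$, and a powder in which each grain has a uniform shift, drawn from a probability density. By Eq.~(\ref{axis}), $\cos(\theta/2)$ is a nonconstant analytic function of $\Omega T$, so $\theta/\pi$ is irrational for all but countably many shifts. The excluded parameters form a Borel set, as will be clear from the definition of $\mathcal E_m$. By Fubini's theorem, for almost every $T$, Theorem 1 applies to almost every grain. Since $|S_k|\le1$, dominated convergence shows that the powder signal $\bar S_{k,w}$ tends to the powder average of $n_y^2$ as $f\to0$ and $w\to\infty$ with $k+w\le f^{-p}$. For strong pulses this limit is $1-O(\Omega^2/\omega_1^2)$.

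For a pure flip-angle error, the leading loss of signal can be found exactly.

{\bf Theorem 2.} {\em Let $t_p=0$ and all $\Omega_i=0$, so that $\theta=\varphi$. Let $\theta/\pi$ be irrational, $T\notin\mathcal E$, and $p>0$. Suppose that $f\to0$, $w\to\infty$, and $\Lambda$ grows through cubes, with $k+w\le f^{-p}$. Then
\begin{equation}
\bar S_{k,w}=1-f\sum_{j\neq0}s_j+o(f),
\label{height}
\end{equation}
where $s_j=\sin^2\alpha_j/(\sin^2\alpha_j+\tan^2\theta)$ and $\alpha_j=\kappa a_{0j}T$.}

Thus the term $f$ in Eq.~(\ref{main1}) is sharp, and the tail is flat to this order over the whole time range.

The coefficient simplifies at large $T$. The lattice sums of functions $F(\kappa a_{0j}T)$ in Eqs.~(\ref{T2}) and (\ref{height}) are then Riemann sums, asymptotic to a common constant times $T\int_0^\infty F(u)\,du/u^2$. For $F=1-\cos2u$ the integral is $\pi$. For the summand of Eq.~(\ref{height}), the identity $\sum_l(u+l\pi)^{-2}=1/\sin^2u$ turns it into $\int_0^{\pi/2}du/(\sin^2u+\tan^2\theta)=\pi\cos^2\theta/(2|\sin\theta|)$. Hence
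\begin{equation}
f\sum_{j\ne0}s_j\simeq\frac{T}{T_2}\,\frac{\cos^2\theta}{2|\sin\theta|},
\end{equation}
which is about $T/(2|\epsilon|T_2)$ for $\theta=\pi+\epsilon$.

To prove the theorems, we first give every cluster of at most $m$ spins an exactly conserved version of $Z$. We then combine these operators so that conservation fails only on clusters of $m+1$ spins. The second step is a linked-cluster expansion \cite{gelfand}. We also borrow the use of conserved quantities to bound correlations \cite{mazur}, the continuation of levels to complex coupling \cite{bender}, and the idea that rare resonances give superpolynomial lifetimes \cite{deroeck}. The main new point is that the cluster operators can be chosen consistently at strong coupling.

Below, $C$ denotes constants independent of $\Lambda$, $f$, $k$, $w$ and the shifts. The operator norm is $\|\cdot\|_\infty$, and $\tr_B$ is the normalized partial trace over a set of spins $B$. A bond is a pair $e=ij$, with $\mathcal H_e=a_eD_e$.

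Let $\mathcal A$ consist of $0$ and all values of $a_{ij}$ in the infinite lattice. Since $a_{ij}\to0$ with distance, {\em $\mathcal A$ is countable and compact}. Consider $v\le m$ spins with the common shift $\Omega$ and arbitrary couplings $a_e\in\mathcal A$. The period enters $U$ only through the products $Ta_e$. Replacing these by $za_e$ gives a matrix that is entire in $z$ and equals $e^{-i\theta Z}$ at $z=0$. The number of its distinct eigenvalues is constant, except on a discrete set of $z$ where it is smaller \cite{kato}. We define $\mathcal E_m$ as the union of these sets over all $v\le m$ and all such couplings. It is countable. It also depends on the other parameters in a Borel manner, because the number of distinct eigenvalues is lower semicontinuous.

For $T\notin\mathcal E_m$, choose a continuous complex path $\gamma(s)$, $0\le s\le1$, from $0$ to $T$ that avoids $\mathcal E_m$ for $s>0$. All but countably many circular arcs will do.

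{\bf Lemma 1.} {\em Given $\gamma$, there is $\delta>0$ with the following property. Every system of at most $m$ spins with $\Delta\le\delta$, and with real couplings within $\delta$ of $\mathcal A$, has a traceless Hermitian operator $N$ that is a function of its $U$. With $N(t)=U(t)NU(t)^\dagger$, these operators satisfy:

(i) $N=N_A+N_B$ if the system splits into uncoupled parts $A$ and $B$. For one spin, $N=\hat n_i\cdot\vec I_i$ with $|\hat n_i-\hat n|\le C\Delta$.

(ii) $N(t)$ is smooth in the couplings, and each derivative is bounded uniformly in the shifts and in $t\in[0,T]$.

(iii) If $A$ and $B$ are uncoupled and $e$ joins them, then $\tr_B\,\partial N(t)/\partial a_e=0$ at $a_e=0$.}

{\em Proof.} Let $M(s)$ be the one-period propagator with dimensionless couplings $\gamma(s)a_e$ and shifts $\Omega+s(\Omega_i-\Omega)$. Then $M(0)=e^{-i\theta Z}$ and $M(1)=U$. The eigenvalues of $M(s)$ can be listed as continuous functions of $s$ \cite{kato}. Each starts at $e^{-i\theta q}$ for a unique label $q\in\{-v/2,\dots,v/2\}$, by the assumption on $\theta$. Call the system {\em separated} if eigenvalues with different labels never meet. In that case they form disjoint, continuously moving groups, and no continuous eigenvalue function can pass from one group to another.

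Suppose first that all $a_e\in\mathcal A$ and $\Delta=0$. The number of distinct eigenvalues is constant for $0<s\le1$, so a multiple eigenvalue cannot split there. The set of $s\in(0,1]$ at which two given eigenvalues coincide is therefore both open and closed. If it is nonempty, they coincide throughout, and hence at $s=0$, so their labels agree. The system is thus separated.

The groups stay a positive distance apart on $[0,1]$, so separation survives small changes of the couplings and shifts. Compactness of $\mathcal A$ gives a single $\delta$ for all systems. Define
\begin{equation}
N=\sum_q q\,P_q ,
\end{equation}
where $P_q$ is the spectral projector of the unitary $U$ onto the group with label $q$. The multiplicities are those of $Z$, so $\tr N=0$. Each $P_q$ is a contour integral of the resolvent, and is analytic in the couplings and shifts. After decreasing $\delta$, compactness gives (ii), and the one-spin statement in (i) follows as well. For uncoupled parts, $M=M_A\otimes M_B$. A product of eigenvalues with labels $q$ and $q'$ is a continuous eigenvalue function starting at $e^{-i\theta(q+q')}$, so it has label $q+q'$. This proves (i).

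For (iii), let a prime denote $\partial/\partial a_e$ at $a_e=0$. Then $U(t)'=-iU(t)V(t)$, where $V(t)=\int_0^tU(u)^\dagger D_eU(u)\,du$. The propagator factorizes and $\tr_BD_e=0$, so $\tr_BV(t)=0$. It follows that $\tr_B[V(t),N_A+N_B]=0$. Since
\begin{equation}
N(t)'=U(t)\big(N'-i[V(t),N]\big)U(t)^\dagger ,
\end{equation}
it suffices to show that $J=\tr_BN'$ vanishes. Differentiating $U^\dagger NU=N$ gives $N'-U^\dagger N'U=i[V(T),N]$. Its partial trace shows that $J$ commutes with $U_A$, and hence with $N_A$. On the other hand, the eigenvalues of $N$ do not move, so $N'=[K,N]$ for some $K$, and $J=[\tr_BK,N_A]$. Thus $J$ is both block diagonal and block off-diagonal in the eigenspaces of $N_A$, and $J=0$. $\square$

The next lemma deals with the divergence of $\sum_j|a_{ij}|$. Consider connected graphs $G$ on $2$ to $m+1$ sites of $\Lambda$, and put $a_G=\prod_{e\in G}|a_e|$. A {\em bridge} is a bond whose removal splits a graph into two sides. Call a family of traceless operators $X_G$, each acting on the sites of $G$, {\em admissible} if
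\begin{equation}
\|X_G\|_\infty\le Ca_G,\qquad\|\tr_BX_G\|_\infty\le C|a_e|\,a_G
\label{adm}
\end{equation}
for every bridge $e$ of $G$ and either of its sides $B$.

{\bf Lemma 2.} {\em An admissible family satisfies $\sum_{G,G'}|\tr\,X_G^\dagger X_{G'}|\le C|\Lambda|$. If all its graphs have at least $v$ sites, the sum over fully occupied graphs obeys}
\begin{equation}
\Big\|\sum_GX_G\Big\|^2\le Cf^{\,v-1}.
\label{count}
\end{equation}

{\em Proof.} If $G$ and $G'$ share no site, the trace factorizes and vanishes. Otherwise superimpose them, counting common bonds twice. In this connected multigraph, choose a spanning tree $\mathcal T$ that maximizes $\sum|a_e|$, and let $e$ be its weakest bond. We claim that
\begin{equation}
|\tr\,X_G^\dagger X_{G'}|\le C|a_e|\,a_{\mathcal T}.
\label{tree}
\end{equation}
If $e$ is not a bridge of the multigraph, another bond reconnects the two parts of $\mathcal T\setminus e$. By maximality it is no stronger than $e$. All couplings are bounded, so the first bound in Eq.~(\ref{adm}) proves the claim. If $e$ is a bridge, say in $G$, then the connected graph $G'$ lies entirely on one side of it. Tracing out the other side first, the second bound supplies the extra factor $|a_e|$.

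If $\mathcal T$ has $r\le2m$ bonds, the right side of Eq.~(\ref{tree}) is at most $Ca_{\mathcal T}^{1+1/r}$. In three dimensions $\sum_j|a_{ij}|^{1+1/r}$ converges, so summing over trees, leaves first, gives $C|\Lambda|$. Each tree arises from boundedly many pairs $G,G'$, which proves the first statement. Both graphs are occupied with probability at most $f^v$, and division by $f|\Lambda|/4$ gives Eq.~(\ref{count}). $\square$

We now build the almost conserved operator. Let $E$ be a nonempty set of bonds touching at most $m$ sites. For $F\subseteq E$, let $N^F(t)$ be the operator of Lemma 1 on those sites, with only the bonds in $F$ switched on. Define
\begin{equation}
N_E(t)=\sum_{F\subseteq E}(-1)^{|E\setminus F|}N^F(t),
\end{equation}
and let $N_\emptyset(t)$ be the sum of the one-spin operators. By (i), adding uncoupled spins does not change $N_E$, and $N_E=0$ if $E$ is disconnected.

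The connected $N_E(t)$ are admissible, uniformly in $t$. To see this, extend $N(t)$ to all real couplings with a smooth cutoff that equals one when they are close to $\mathcal A$. Then $N_E$ is a mixed finite difference, with one step $0\to a_e$ in each bond, of a function with bounded derivatives. This gives the first bound in Eq.~(\ref{adm}). If $e$ is a bridge, (iii) holds for every $F\subseteq E\setminus e$. Under $\tr_B$, the step in $a_e$ can therefore be replaced by its second-order Taylor remainder, which gives the second bound.

Write $\mathcal LX=\partial_tX+i[\mathcal H(t),X]$, so that
\begin{equation}
\U X(T)-X(0)=\int_0^TU(t)^\dagger\,\mathcal LX(t)\,U(t)\,dt .
\label{duh}
\end{equation}
An instantaneous pulse contributes nothing here, since it conjugates all our operators by the same rotation as the state. Let $\mathcal L_0$ be $\mathcal L$ without the dipolar terms. Each $N^F$ obeys $\mathcal L_0N^F+\sum_{e\in F}i[\mathcal H_e,N^F]=0$. In the alternating sum that defines $N_E$, the terms with $e\in F$ add up to $N_E+N_{E\setminus e}$. Therefore
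\begin{equation}
\mathcal L_0N_E+\sum_{e\in E}i[\mathcal H_e,N_E+N_{E\setminus e}]=0 .
\label{mob}
\end{equation}

Let $Q(t)=\sum_EN_E(t)$, summed over all $E$ that touch at most $m$ sites, all occupied, including $E=\emptyset$. Since $N$ commutes with its $U$, we have $Q(T)=Q(0)\equiv Q$. By Eq.~(\ref{mob}),
\[
\mathcal LQ=\sum_E\Big(\sum_{e\notin E}i[\mathcal H_e,N_E]-\sum_{e\in E}i[\mathcal H_e,N_{E\setminus e}]\Big).
\]
Everything cancels except the terms in which $E\cup e$ touches more than $m$ sites. Only overlapping operators fail to commute, so
\begin{equation}
\mathcal LQ=\sum_{E,e}i[\mathcal H_e,N_E],
\label{rem}
\end{equation}
where $E$ is connected, has exactly $m$ sites, and is joined by $e$ to one new occupied site.

These terms form an admissible family on the graphs $E\cup e$. They are traceless, and the first bound in Eq.~(\ref{adm}) is immediate. For the bridge $e$, both partial traces vanish. For any other bridge, $e$ lies within one side. If that side is $B$, the partial trace of the commutator is zero. If not, it equals $i[\mathcal H_e,\tr_BN_E]$, and the bound for $N_E$ applies.

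Lemma 2 and Eq.~(\ref{duh}) now give
\begin{equation}
\|\U Q-Q\|\le Cf^{m/2},\qquad\|Q-Z\|\le C(\sqrt f+\Delta).
\label{Q}
\end{equation}
Consequently
\begin{equation}
\|\U^kZ-Z\|\le C(\sqrt f+\Delta+kf^{m/2}).
\label{Zk}
\end{equation}
Since $1-\langle Z,\U^kZ\rangle=\frac12\|\U^kZ-Z\|^2$, this proves Eq.~(\ref{main1}).

For Eq.~(\ref{main2}), write $I_y=n_yZ+X_++X_-$, where $e^{i\theta Z}X_\pm e^{-i\theta Z}=e^{\pm i\theta}X_\pm$. Apply Eq.~(\ref{duh}) to the operator that evolves without dipolar couplings and equals $X_\pm$ at time $T$. The integrand is a sum of two-spin commutators whose partial traces vanish. By Lemma 2,
\[
\|\U X_\pm-e^{\pm i\theta}X_\pm\|\le C(\sqrt f+\Delta).
\]
Let $\bar X=w^{-1}\sum_{l=k}^{k+w-1}\U^lX$. The average of $\U X-X$ telescopes, so $|1-e^{\pm i\theta}|\,\|\bar X_\pm\|\le C(1/w+\sqrt f+\Delta)$. Inserting this and Eq.~(\ref{Zk}) into $\bar S_{k,w}=\langle I_y,\bar I_y\rangle$ completes the proof of Theorem 1. $\square$

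Theorem 2 uses the freedom in the path $\gamma$: {\em different paths give different conserved operators}. Here $Z=I_y$. For an isolated pair, $Z$ vanishes outside the invariant subspace in which both spins are parallel along $y$. Within it, $Z=\sigma_z$ and $D_e=\kappa\sigma_x+b/4$ in terms of Pauli matrices. Up to a scalar factor, the pair propagator there is
\begin{equation}
\begin{split}
U_e&=e^{-i\alpha\sigma_x/2}e^{-i\theta\sigma_z}e^{-i\alpha\sigma_x/2}=\cos\theta\cos\alpha-i\vec u\cdot\vec\sigma,\\
\vec u&=(\cos\theta\sin\alpha,\,0,\,\sin\theta),
\end{split}
\end{equation}
with $\alpha=\kappa a_ez$. The other two levels always have label $0$. Hence $N=\vec u\cdot\vec\sigma/\sqrt{\vec u\cdot\vec u}$, with the root continued along $\gamma$ from the value $\sin\theta$.

The zeros of $\vec u\cdot\vec u$ are simple. They lie at $z=(l\pi\pm i\rho)/(\kappa a_e)$, where $l$ is an integer and $\sinh\rho=|\tan\theta|$. Taken over all nonzero $a_e\in\mathcal A$, they form a discrete set, and $i\rho/(\kappa c)$ belongs to it only through $|a_e|=c$. Append to $\gamma$ a loop that winds once around this point and around no other such zero. A polygonal loop can be chosen to avoid the countable set $\mathcal E_m$. The new path $\gamma_c$ reverses the sign of $N$ for pairs with $|a_e|=c$, and leaves all other pairs and all single spins unchanged.

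Fix $m\ge2p+2$ and $\eta>0$. Call a bond {\em strong} if $|a_e|\ge\eta$, so that only finitely many values $c=|a_e|$ are strong. Form
\begin{equation}
\tilde Q=Q_\gamma+\sum_c\mu_c\,(Q_{\gamma_c}-Q_\gamma).
\end{equation}
This multiplies the pair operator $N$ by $1-2\mu_c$. We choose $\mu_c$ so that the result is $(u_z/|\vec u|^2)\,\vec u\cdot\vec\sigma$, the part of $\sigma_z$ along $\vec u$. The two-spin term of $\tilde Q$ on a strong bond is then $-Y_e$, where $Y_e$ is the part of $\sigma_z$ perpendicular to $\vec u$. Note that $\tr\,Y_{ij}^2=\frac12(1-u_z^2/|\vec u|^2)$, which is $s_j/2$ for $i=0$.

Write $Z=\tilde Q+Y+R$, where $Y$ is the sum of $Y_e$ over occupied strong bonds. The remainder $R$ contains the weak-bond terms of $Q_\gamma$ and terms on three or more sites. By Lemma 2, cross terms between different bonds contribute only $O(f^2)$ to a squared norm. Thus
\begin{equation}
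\begin{split}
\|Y\|^2&=f\sum_{j\ \rm strong}s_j+o(f),\\
\|R\|&\le C\varepsilon_\eta\sqrt f+C_\eta f,
\end{split}
\label{YR}
\end{equation}
where $\varepsilon_\eta^2=\sum_{j\ \rm weak}a_{0j}^2$ and only $C_\eta$ and the $o(f)$ term depend on $\eta$. For $l\le f^{-p}$, Eq.~(\ref{Q}) gives $\|\U^l\tilde Q-\tilde Q\|\le C_\eta f$. Expanding $1-S_l=\frac12\|\U^lZ-Z\|^2$ and averaging over $l$, we obtain
\begin{equation}
1-\bar S_{k,w}=\|Y\|^2-\langle Y,\bar Y\rangle+O(\varepsilon_\eta f)+o(f).
\label{last}
\end{equation}

It remains to bound $\bar Y$. Since $|\vec u|\ge|\sin\theta|>0$, conjugation by $U_e$ is a nontrivial rotation about $\vec u$. Hence $Y_e=U_e^\dagger W_eU_e-W_e$ for a traceless pair operator $W_e$. Let $W$ be the sum of these over occupied strong bonds, so that $\|W\|\le C_\eta\sqrt f$. Apply Eq.~(\ref{duh}) to $\sum_eW_e(t)$, where each $W_e(t)$ evolves with its isolated pair and $W_e(T)=W_e$. The integrand consists of the three-site terms $i[\mathcal H_{e'},W_e(t)]$. These are admissible, because $|a_e|\ge\eta$ and both partial traces across $e'$ vanish. Therefore $\|\U W-W-Y\|\le C_\eta f$, and telescoping gives $\|\bar Y\|\le C_\eta(\sqrt f/w+f)$. So $\langle Y,\bar Y\rangle=o(f)$. Divide Eq.~(\ref{last}) by $f$, take the stated limit, and then let $\eta\to0$. Since $\varepsilon_\eta\to0$, Eq.~(\ref{YR}) yields Theorem 2. $\square$

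These results have clear limits. The constants depend on gaps between cluster levels, and are not uniform as $\theta\to\pi$ or as $T$ approaches $\mathcal E_m$. We have not evaluated them, so we do not claim a numerical prediction at the natural abundance of $^{29}$Si. The limit $f\to0$ at fixed $T$ also implies $T\ll T_2$. The even-odd asymmetry and anomalous stimulated echoes of Ref.~\cite{dementyev} are therefore not derived here, nor is the case of a wide local spread of shifts. Some condition on $\theta$ is necessary, as the ideal pulse shows, and resonant multi-spin heating has been observed in dilute $^{13}$C networks \cite{selco}.

For quantum computation, the message is that the effect is generic. The proof of Theorem 1 uses only a periodic single-spin drive and a lattice with $\sum_j|a_{ij}|^{1+\epsilon}<\infty$ for every $\epsilon>0$. In any sufficiently dilute system of this kind, a nonresonant pulse error can preserve one component of the magnetization almost completely, far beyond $T_2$. A long echo train alone is then no evidence that an arbitrary qubit state survives.

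\end{document}
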